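\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\str}{str}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\ii}{\mathbf i}

\title{Toric degenerations of cluster varieties in degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

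\begin{document}
\maketitle

\begin{abstract}
We prove a quadratic criterion for Newton--Okounkov cones of graded cluster algebras of full rank. If the values of a set of generators span the ambient space and produce every value in the degrees of pairwise products, then they generate the whole cone. The criterion holds in every seed, and its proof uses a Hamiltonian vector field of the compatible Poisson bracket.

We apply it to two classification problems. For all $k$ and $n$, the Rietsch--Williams polytope of a plabic graph for $\Gr(k,n)$ is integral if and only if the graph has no hexagonal minor in $\Gr(3,6)$. In type $\mathtt A$, the string polytopes of a reduced word have the Minkowski property if and only if the word has no hexagonal minor on four strands. By a separate argument in degree two we answer a question of Littelmann: for $n\ge5$ the Feigin--Fourier--Littelmann--Vinberg degeneration of the full flag variety is not a cluster degeneration.
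\end{abstract}

\section{Introduction}

Let $Y$ be a projective variety whose (multi-)homogeneous coordinate ring $A$ is a cluster algebra, such as a Grassmannian or a flag variety. Fix generators $\mathcal B=\{b_1,\dots,b_r\}$ of $A$ with ideal of relations $J_{\mathcal B}$. A seed gives a valuation $\nu$ on $A$, for instance the $\mathbf g$-vector valuation, and $\nu$ gives two degenerations of $Y$:
\begin{itemize}
\item[D1] the {\bf cluster degeneration} to the toric variety of the Newton--Okounkov body of $\nu$ \cite{GHKK,RW,BCMN}, which depends on the values of all elements of $A$;
\item[D2] the {\bf Gr\"obner degeneration} of $J_{\mathcal B}$ with weights $\nu(b_1),\dots,\nu(b_r)$, which belongs to a cone of the tropicalization of $J_{\mathcal B}$ \cite{KM,B21}.
\end{itemize}

{\bf Khovanskii bases.} Bossinger \cite{B22} identifies D1 with D2, and places the cone in the totally positive part of the tropicalization, under the hypothesis that $\mathcal B$ is a Khovanskii basis, {\it i.e.} that $\nu(\mathcal B)$ generates the value semigroup. This hypothesis concerns all degrees at once. It already fails for Pl\"ucker coordinates in some seeds of $\Gr(3,6)$, where the Newton--Okounkov body has an extra vertex and D2 has an extra component. The general test is to lift every relation among the $\nu(b_i)$, and these relations are rarely known. We show that extra vertices and extra components can be excluded by looking only at products of two generators.

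\medskip
{\bf Poisson brackets.} Our tool is the Poisson bracket of Gekhtman, Shapiro and Vainshtein \cite{GSV}. The properties we need are collected in the notion of an {\it admissible} algebra (Definition~\ref{def:adm}). Every upper cluster algebra of full rank with finite dimensional graded pieces is admissible, and so are the coordinate rings of Grassmannians and of full flag varieties of all types. A {\it seed valuation} takes the lowest exponent of a Laurent expansion, for an arbitrary order on the exponents.

\begin{Theorem}\label{thm:main}
Let $A\subset\CC[M]$ be admissible and let $\nu$ be a seed valuation. Let $b_1,\dots,b_r$ be homogeneous generators of $A$ whose values span $M_\QQ$. Assume:
\begin{itemize}
\item[{\rm(Q)}] for all $i,j$, the value of every nonzero element of $A$ of degree $\deg b_i+\deg b_j$ lies in the semigroup generated by $\nu(b_1),\dots,\nu(b_r)$.
\end{itemize}
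Then $\nu(b_1),\dots,\nu(b_r)$ generate the Newton--Okounkov cone of $\nu$.
\end{Theorem}

We assume neither a theta basis nor finite generation of the value semigroup. For the Pl\"ucker ideal $J_{k,n}$ the theorem therefore applies to every maximal cone of the totally positive tropical Grassmannian.

\begin{Corollary}\label{cor:trop}
Let $w$ be a generic point of a maximal cone of $\trop^+(J_{k,n})$. Suppose that for all disjoint $C,E\subset[n]$ with $|E|=2m$ and $|C|=k-m$ the sums
\[
w_{C\cup K}+w_{C\cup(E\setminus K)},\qquad K\in\tbinom Em,
\]
take exactly $\frac1{m+1}\binom{2m}m$ distinct values. Then $\init_w(J_{k,n})$ defines an irreducible, generically reduced scheme supported on a toric variety. The condition on $w$ is necessary for the cone to be prime.
\end{Corollary}

These statements concern cones and polytopes. We do not prove that the values generate the semigroup, which would also exclude embedded components; see Remark~\ref{rmk:sharp}.

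\subsection{Applications}

{\bf Grassmannians.} Rietsch and Williams \cite{RW} attach a valuation $\val_G$ and a Newton--Okounkov polytope $\Delta_G$ to each reduced plabic graph $G$ for $\Gr(k,n)$. Exactly two of the $34$ graphs for $\Gr(3,6)$ give non-integral polytopes \cite{RW,BFFHL}, and Bossinger \cite{B21} extended these examples to an infinite family. We obtain a complete classification. The face labels of $G$ can be restricted to any $\Gr(3,6)$ by deletion and contraction (\S\ref{sec:minors}). We say that $G$ {\bf contains a hexagon} if some such restriction contains $\{124,346,256\}$ or $\{235,145,136\}$.

\begin{Theorem}\label{thm:Gr}
For all $k,n$ and every reduced plabic graph $G$ for $\Gr(k,n)$ the following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $\Delta_G$ is integral;
\item[{\rm(b)}] every value of $\val_G$ in degree two is a sum of two values of Pl\"ucker coordinates;
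\item[{\rm(c)}] $G$ contains no hexagon;
\item[{\rm(d)}] the Gr\"obner degeneration of $J_{k,n}$ given by $\val_G$ is irreducible and generically reduced.
\end{itemize}
\end{Theorem}

{\bf String polytopes.} Let $\ii$ be a reduced word for the longest element of a Weyl group. Write $\str$ for the string parametrization of the crystals $B(\lambda)$ and $Q_\ii(\lambda)$ for the string polytopes \cite{Lit}. The word has the {\bf Minkowski property} if $Q_\ii(\lambda)=\sum\lambda_kQ_\ii(\omega_k)$ for all dominant $\lambda=\sum\lambda_k\omega_k$. The question of which words have this property is raised in \cite{B21}, following computations for $SL_4$ and $SL_5$ in \cite{BLMM}. Hexagons in words are defined in \S\ref{sec:string}.

\begin{Theorem}\label{thm:string}
In any Lie type, suppose that
\begin{equation}\label{eq:pairs}
\str B(\omega_k+\omega_l)=\str B(\omega_k)+\str B(\omega_l)\quad\text{for all }k\le l.
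\end{equation}
Then $\ii$ has the Minkowski property and all $Q_\ii(\lambda)$ are integral. In type $\mathtt A$ the following are equivalent: condition \eqref{eq:pairs}; the Minkowski property; the single equality $Q_\ii(\rho)=\sum Q_\ii(\omega_k)$; the absence of a hexagon in $\ii$.
\end{Theorem}

{\bf The FFLV degeneration.} Littelmann asked whether the Feigin--Fourier--Littelmann--Vinberg polytope $P(\lambda)$ of \cite{FFL} is unimodularly equivalent to the Newton--Okounkov polytope of a seed. Bossinger \cite[Corollary 1.5]{B22} excluded the equivalences that come from the symmetric group. We exclude all of them.

\begin{Theorem}\label{thm:FFLV}
Let $n\ge5$ and let $\lambda$ be a regular dominant weight of $SL_n$. No seed valuation of any seed of $\CC[SL_n/U]$ has a Newton--Okounkov body in degree $\lambda$ that is unimodularly equivalent to $P(\lambda)$.
\end{Theorem}

\subsection{Structure of the paper}
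Background on valuations and brackets is in \S\ref{sec:val}. Theorem~\ref{thm:main} and Corollary~\ref{cor:trop} are proved in \S\ref{sec:main}. The applications occupy \S\ref{sec:Gr}, \S\ref{sec:string} and \S\ref{sec:FFLV}, which can be read independently of each other.

\section{Valuations and Poisson brackets}\label{sec:val}

We use the minimum convention for valuations and initial forms. For a statement $\mathcal S$, the symbol $[\mathcal S]$ is $1$ if $\mathcal S$ holds and $0$ otherwise.

\subsection{Seed valuations}
Let $\CC[M]$, with $M\cong\ZZ^d$, be the ring of Laurent polynomials in the cluster variables of a seed, frozen ones included. Its monomials are written $z^m$. Given a total group order on $M$, let $\nu(f)$ be the lowest exponent of $f\ne0$. This is a {\bf seed valuation}, and it extends to the fraction field $\CC(M)$. Orders refining the dominance order give the $\mathbf g$-vector valuations \cite{BCMN}. Conversely, if a valuation takes linearly independent values on the cluster variables, then distinct Laurent monomials have distinct values, so it is a seed valuation up to an injective linear map.

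A subspace of finite dimension $e$ has exactly $e$ values. The {\bf Newton--Okounkov cone} of a graded subalgebra $A\subset\CC[M]$ is the closed cone spanned by its values. Its slices in fixed degree are the Newton--Okounkov bodies.

\begin{Lemma}\label{lem:groebner}
Let $A=\CC[x_1,\dots,x_r]/J\subset\CC[M]$ be graded by a linear form on $M$ and generated by elements $b_i$ of degree one whose values generate the group $M$. Then the Newton--Okounkov body $\Delta$ equals $\conv\{\nu(b_i)\}$ if and only if the initial ideal $\init_\nu(J)$ defines an irreducible and generically reduced scheme. In this case its support is a toric variety.
\end{Lemma}

\begin{proof}
The ideal $\init_\nu(J)$ is contained in the toric ideal of relations among the lowest terms of the $b_i$. The corresponding toric variety has dimension $d-1$, and its degree is the normalized volume of $\conv\{\nu(b_i)\}\subset\Delta$. The scheme defined by $\init_\nu(J)$ has the degree of $\proj A$, which is the normalized volume of $\Delta$ \cite{KK}. All its irreducible components have dimension $d-1$ because $J$ is prime \cite{KS}. Comparing degrees proves the claim.
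\end{proof}

\subsection{Admissible algebras}
A skew-symmetric form $\Lambda$ on $M_\QQ$ defines the bracket $\{z^m,z^{m'}\}=\Lambda(m,m')z^{m+m'}$ on $\CC[M]$.

\begin{Definition}\label{def:adm}
A subalgebra $A\subset\CC[M]$, together with $\Lambda$ and a linear map $\deg$ on $M_\QQ$, is {\bf admissible} if
\begin{itemize}
\item[(A1)] $A$ is graded by $\deg$, with finite dimensional pieces;
\item[(A2)] $A$ is closed under the bracket;
\item[(A3)] $\deg$ is injective on the radical of $\Lambda$.
\end{itemize}
\end{Definition}

Suppose that the extended exchange matrix $\tilde B$ has full rank. Then there is a {\it compatible} form, {\it i.e.} one with $\tilde B^T\Lambda=(D\ 0)$ for an invertible diagonal matrix $D$, and its bracket is log-canonical in every seed \cite{GSV,BZ}. Hence the upper cluster algebra satisfies (A2). If $\deg$ is the quotient by the span of the columns of $\tilde B$, compatibility gives (A3).

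We use two instances. The first is the homogeneous coordinate ring $A_{k,n}$ of $\Gr(k,n)$ with Scott's seeds \cite{Sco}. The second is the ring $\bigoplus_\lambda V_\lambda^*$ of functions on the base affine space of a simply connected semisimple group, with the seeds of \cite{BFZ}. Both have full rank and are closed under the standard Poisson bracket, which is compatible \cite{GSV,KZ,BZ}. The map $\deg$ records the torus weight and, in the second case, also $\lambda$. So both rings are admissible.

\section{The quadratic criterion}\label{sec:main}

We first illustrate condition (Q).

\begin{Example}
The algebra $A=\CC[x+y,xy,xy^2]$ of Robbiano and Sweedler \cite{RSw} is admissible for $\{x,y\}=xy$ and the total degree. If $\nu(x+y)=\nu(x)$, its values include $(1,m)$ for all $m\ge0$, so the generators miss part of the cone. By Theorem~\ref{thm:main} a new value must already occur in the degree of a product of two generators. Indeed, $xy^3=(x+y)\,xy^2-(xy)^2$.
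\end{Example}

\subsection{Proof of the main result}
For each facet of the cone spanned by the $\nu(b_i)$ we construct a derivation whose leading eigenvalues measure the distance from that facet.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a_i=\nu(b_i)$. For $u\in\ZZ^r$ write $b^u=\prod b_i^{u_i}$ and $a(u)=\sum u_ia_i$.

{\it Step 1: the brackets of the generators.} The element
\[
r_{ij}=\{b_i,b_j\}-\Lambda(a_i,a_j)b_ib_j
\]
lies in $A$, has degree $\deg b_i+\deg b_j$, and is zero or has value greater than $a_i+a_j$. By (Q) we can cancel its lowest term with a multiple of a monomial in the generators, and repeat. The process stops by (A1). So we may fix an expression of $r_{ij}$ as a linear combination of monomials $b^u$ with $u\ge0$ and $a(u)>a_i+a_j$.

Consider the differences $a(u)-a_i-a_j$ in these expressions, and the differences $m-a_i$ for the exponents $m\ne a_i$ of $b_i$. These are finitely many positive elements of the ordered group $M$, so zero is not in their convex hull. Hence there is a linear form $w:M\to\ZZ$ that is at least $1$ on each of them.

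{\it Step 2: the derivation.} The cone spanned by the $a_i$ is full dimensional. Let $\phi:M\to\ZZ$ be the inner normal of one of its facets and let $S=\{i:\phi(a_i)=0\}$. We have to show that $\phi(\nu(f))\ge0$ for all nonzero $f\in A$.

There are $m\in M_\QQ$ and a linear form $\ell$ such that
\[
\phi=\Lambda(m,\cdot)+\ell\circ\deg,\qquad \phi(m)=0.
\]
Indeed, if $\phi$ vanishes on the radical of $\Lambda$, take $\ell=0$; then $\phi(m)=\Lambda(m,m)=0$. Otherwise use (A3) to choose $\ell$ with $\ell\circ\deg=\phi$ on the radical, solve for $m$, and add an element of the radical to $m$ to achieve $\phi(m)=0$. As the facet spans $\ker\phi$, we can write $m=\sum_{i\in S}m_ia_i$ with $m_i\in\QQ$. Let $\theta$ be the derivation $z^{m'}\mapsto\ell(\deg m')z^{m'}$, and define a derivation of $\CC(M)$ by
\[
\xi=\theta+\sum_{i\in S}m_i\,b_i^{-1}\{b_i,\cdot\}.
\]
For every $f\in\CC(M)^*$,
\begin{equation}\label{eq:lead}
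\xi f-\phi(\nu(f))f\ \text{ is zero or has value greater than }\nu(f).
\end{equation}
For Laurent polynomials this follows by comparing lowest terms. It passes to quotients because $\xi f/f$ is additive in products. Moreover,
\begin{equation}\label{eq:gen}
\xi b_j=\phi(a_j)b_j+\sum_{i\in S}m_i\,b_i^{-1}r_{ij}.
\end{equation}

{\it Step 3: a filtration.} For $c\in\ZZ$ let $F_c\subset\CC(M)$ be the span of the $b^u$ with $w(a(u))\ge c$ and $u_j\ge0$ for all $j\notin S$. For such $u$ we have $\phi(a(u))\ge0$. By \eqref{eq:gen}, the Leibniz rule and the choice of $w$,
\begin{equation}\label{eq:tri}
\xi b^u\in\phi(a(u))\,b^u+F_{w(a(u))+1}.
\end{equation}
In particular $\xi$ preserves each $F_c$. Also, every nonzero $g\in F_c$ satisfies $w(\nu(g))\ge c$. To see this, multiply $g$ by a monomial $b^v$ that clears denominators: the result is a Laurent polynomial all of whose exponents have $w\ge c+w(a(v))$.

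Suppose now that $f\in A$ has $\phi(\nu(f))<0$. As the $b_i$ generate $A$, we have $f\in F_c$ for some $c$. Write $f$ in terms of the monomials spanning $F_c$, and let $\gamma_1,\dots,\gamma_p\ge0$ be the numbers $\phi(a(u))$ that occur. Put $f'=(\xi-\gamma_1)\cdots(\xi-\gamma_p)f$. By \eqref{eq:tri} we have $f'\in F_{c+1}$. Since $\phi(\nu(f))$ differs from every $\gamma_q$, \eqref{eq:lead} shows that $f'\ne0$ and $\nu(f')=\nu(f)$. Iterating, we find an element of value $\nu(f)$ in $F_{c'}$ for every $c'\ge c$. This is impossible once $c'>w(\nu(f))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trop}]
Fix a cluster of Pl\"ucker coordinates. Every $p_I$ is a Laurent polynomial in it with positive coefficients \cite{Sco,GHKK}. By \cite{SW} the points of $\trop^+(J_{k,n})$ are therefore the vectors $w_I=\min\{u(m):m\text{ an exponent of }p_I\}$, where $u:M\to\mathbb R$ is linear. For generic $w$ the form $u$ is injective. It then defines a seed valuation $\nu$ with $w_I=u(\nu(p_I))$, and the $\nu(p_I)$ generate $M$.

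The weight space of $A_{k,n}$ in degree two given by $(C,E)$ has dimension $\frac1{m+1}\binom{2m}m$, the number of standard tableaux of shape $m\times2$. So the condition on $w$ is equivalent to (Q). Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:groebner}. If $\init_w(J_{k,n})$ is prime, it equals the toric ideal in the proof of that lemma, and counting dimensions in degree two gives (Q).
\end{proof}

\begin{Remark}\label{rmk:sharp}
In Theorem~\ref{thm:main} the cone cannot be replaced by the semigroup. The elements $t,tx,tx+tx^2,tx^3,tx^4$ generate the coordinate ring of the rational normal quartic and satisfy (Q) for the lowest power of $x$, but they miss the value of $tx^2$. The implication from integrality of $\Delta_G$ to the Khovanskii property, which appears in the proof of \cite[Theorem 1.4]{B22}, is neither used nor proved here.
\end{Remark}

\section{Application I: Integral polytopes of plabic graphs}\label{sec:Gr}

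Let $G$ be a reduced bipartite plabic graph for the top cell of $\Gr(k,n)$. We follow \cite{RW}, with $k$ and $n-k$ interchanged, and we replace each Young diagram by its set of south steps. Thus faces and Pl\"ucker coordinates are both labelled by $k$-subsets of $[n]$. The {\bf position} $a\in\ZZ/n$ is the gap between the boundary vertices $a$ and $a+1$. The boundary face there is labelled by the cyclic interval ending at $a$.

Put $h_I(a)=|I\cap[a]|$. Differences of such functions are defined on $\ZZ/n$. Let
\[
d(J,I)=\max_a\,\bigl(h_J(a)-h_I(a)\bigr),
\]
and let $Z(J,I)$ be the set of positions where the maximum is attained. If $h_{I'}-h_I=\mathbf 1_X+c$ for a set of positions $X$ and a constant $c$, then $c=-[0\in X]$ and
\begin{equation}\label{eq:raise}
d(J,I')=d(J,I)-c-[Z(J,I)\subset X].
\end{equation}

A {\bf matching} $\m$ of $G$ covers each internal vertex exactly once. Its boundary edges determine a $k$-subset $\partial\m$. Each edge $e$ separates two faces $e^+$ and $e^-$, which are distinguished by the colours of the ends of $e$. Along its boundary an interior face is alternately $e^+$ and $e^-$. The {\bf height function} $\eta_\m$ on faces vanishes at position $0$ and satisfies
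\[
\eta_\m(e^+)-\eta_\m(e^-)=[e\in\m]-[e\in\m_0],
\]
where $\m_0$ is the unique matching with boundary $[k]$. On the boundary face at $a$ it equals $h_{[k]}(a)-h_{\partial\m}(a)$. An interior face $J$ can be {\bf lowered} in $\m$ if $\m$ contains all edges with $e^+=J$. Replacing them by the edges with $e^-=J$ decreases $\eta_\m(J)$ by one and changes no other height.

In the network chart $p_I/p_{[k]}=\sum_{\partial\m=I}x^{\eta_\m}$, and $\val_G$ is the lowest exponent for a lexicographic order. We use two known results.
\begin{itemize}
\item[(F1)] The matchings with boundary $I$ form a distributive lattice, whose cover relations lower one face \cite[Theorem B.1]{MS}. So $\val_G(p_I)$ is the height function of the minimal one.
\item[(F2)] We have $\val_G(p_I)_J=d(J,I)$, and these $\binom nk$ vectors are exactly the lattice points of $\Delta_G$ \cite[Theorem 1.2]{RW}.
\end{itemize}

\begin{Lemma}\label{lem:span}
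The vectors $(1,\val_G(p_I))$ generate $\ZZ^{1+k(n-k)}$. Together with the degree, $\val_G$ is a seed valuation on $A_{k,n}$.
\end{Lemma}

\begin{proof}
Let $J$ be an interior face and $Q=\{a:a\in J,\ a+1\notin J\}$, so that $|Q|\ge2$. For $X\subset Q$ let $I_X$ be the subset with $h_{I_X}=h_J-\mathbf 1_{Q\setminus X}$ up to a constant. By \eqref{eq:raise},
\[
\sum_{X\subset Q}(-1)^{|Q\setminus X|}d(J',I_X)=-[Z(J',I_\varnothing)=Q].
\]
If $Z(J',I_\varnothing)=Q$, then a shift of $h_{J'}$ is at most $h_J$ and agrees with it on $Q$. Between consecutive points of $Q$ the path $h_J$ is the lowest possible one, so $J'=J$. Thus the group generated contains the unit vector of each interior face. The coordinates at boundary faces are $h_{[k]}(a)-h_I(a)$, and the first claim follows.

Each $p_I$ is a Laurent polynomial with positive coefficients in a fixed Pl\"ucker cluster, and the members of this cluster have positive coefficients in $x$. No cancellation occurs, so the values of the cluster generate the same group. Hence they form a basis.
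\end{proof}

\subsection{Minors and hexagons}\label{sec:minors}
Let $J\in\binom{[n]}k$ and $i\in[n]$. To {\bf delete} $i$ when $i\in J$, replace it by the nearest non-element of $J$ that precedes it cyclically; when $i\notin J$, keep $J$. To {\bf contract} $i$, remove from $J$ its first element that equals or follows $i$ cyclically. In both cases $i$ leaves the ground set. Given disjoint $C,E\subset[n]$ with $|C|=k-3$ and $|E|=6$, contract $C$ and delete the complement of $C\cup E$. This gives the {\bf restriction} $\bar J\in\binom E3$, and we identify $E$ with $[6]$ in increasing order.

\begin{Lemma}\label{lem:minor}
The difference $d(J,C\cup K)-d(\bar J,K)$ is independent of $K\in\binom E3$.
\end{Lemma}

\begin{proof}
It suffices to treat one step. Suppose that deleting $i\in J$ replaces it by $j$. Up to a constant, $h_J$ rises by one on $[j,i-1]$. For $a$ in this interval and $i\notin I$ we have $h_J(a)+1-h_I(a)\le h_J(i)-h_I(i)$, so the maximum is unchanged. Suppose that contracting $i\notin J$ removes $j$. Replacing $j$ by $i$ raises $h_J$ by one on $[i,j-1]$. There $h_J(a)+1-h_I(a)\le h_J(i-1)-h_I(i-1)$ whenever $i\in I$. Finally, forgetting an element that lies in both sets or in neither does not change $d$.
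\end{proof}

Since $h_{\bar J}=\min_K(h_K+d(\bar J,K))$, the restriction does not depend on the order of the steps.

\begin{Proposition}\label{prop:nonint}
If $G$ contains a hexagon, then $\Delta_G$ is not integral.
\end{Proposition}

\begin{proof}
Let the faces $J_1,J_2,J_3$ restrict to $256,124,346$; the other triple is handled by rotating the labels of $E$. Put $E_1=12$, $E_2=34$, $E_3=56$. By Lemma~\ref{lem:minor} and a direct computation,
\[
d(J_i,C\cup K)=\ell_i(\mathbf 1_K)+[E_i\subset K]
\]
for affine functions $\ell_i$. Write $q_K=p_{C\cup K}$ and consider the Pl\"ucker relation
\[
\pm q_{123}q_{456}\pm q_{124}q_{356}\pm q_{134}q_{256}\pm q_{234}q_{156}=0.
\]
Let $f\neq0$ be the sum of its first two terms. (For $\Gr(3,6)$ this quadric gives the non-integral vertex found in \cite{RW}.) In the first two terms each of $E_1$ and $E_3$ lies within one factor. In the last two terms $E_2$ does. By (F1) it follows that $v=\frac12\val_G(f)\in\Delta_G$ satisfies
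\[
v_{J_i}\ge\ell_i(\tfrac12\mathbf 1_E)+\tfrac12\qquad(i=1,2,3).
\]
If $\Delta_G$ were integral, $v$ would be a convex combination of the $\val_G(p_I)$ by (F2). The boundary coordinates show that the $\mathbf 1_I$ average to $\mathbf 1_C+\frac12\mathbf 1_E$, so only sets $I=C\cup K$ occur. Then $\sum_i[E_i\subset K]$ has average at least $\frac32$. But a set of size three contains at most one $E_i$.
\end{proof}

\subsection{Double dimers}
We group pairs of matchings by their connectivity, as in the theory of Temperley--Lieb immanants \cite{RSk,Lam}. We also need Berge's theorem on balanced hypergraphs \cite[Chapter 5]{Ber}. It says that if all edges of a hypergraph have size at least two, and every $2$-colouring of the vertices has a monochromatic edge, then there are distinct vertices $\alpha_1,\dots,\alpha_l$, with $l\ge3$ odd, and edges $H_1,\dots,H_l$ such that $H_i\cap\{\alpha_1,\dots,\alpha_l\}=\{\alpha_i,\alpha_{i+1}\}$, indices modulo $l$.

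\begin{Proposition}\label{prop:dimer}
If some value of $\val_G$ in degree two is not a sum of two values of Pl\"ucker coordinates, then $G$ contains a hexagon.
\end{Proposition}

\begin{proof}
{\it Step 1: a minimal double cover.} A sum $D=\m+\m'$ of two matchings consists of doubled edges, cycles, and disjoint paths between boundary vertices. It is determined by $\eta_D=\eta_\m+\eta_{\m'}$. Its {\it type} records the multiplicities of the boundary edges and the pairing given by the paths. The number of decompositions of $D$ with boundaries $(I,I')$ is $2^{\#\text{cycles}}$ or $0$, and the type decides which. Hence every quadric is a linear combination of the polynomials $\sum2^{\#\text{cycles}}x^{\eta_D}$, one for each type. These have disjoint supports. So the given value is $\eta_D$ for some $D$ whose height function is minimal within its type.

This $D$ has no cycles, since doubling a suitable half of a cycle would lower the heights inside it. Its paths cut the disk into regions, whose adjacency graph is a tree. If a path $\alpha$ borders a region $R$, let $\alpha^R$ be the set of edges $e\in\alpha$ with $e^+\subset R$. It is one of the two alternating halves of $\alpha$. A decomposition of $D$ amounts to a choice of one half of each path.

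{\it Step 2: a cycle of faces.} Call an interior face $J$ {\it loose} if $D$ contains all edges with $e^+=J$, and let $H_J$ be the set of paths containing such an edge. Given $D=\m+\m'$, a face $J\subset R$ can be lowered in $\m$ if and only if it is loose and $\alpha^R\subset\m$ for all $\alpha\in H_J$.

We have $|H_J|\ge2$ for every loose face. Otherwise $J$ could be lowered in some decomposition. Every vertex of $J$ lies on an edge with $e^+=J$, so at most one path meets $J$. The other paths would be unchanged, hence so would the type, contradicting minimality.

For each region $R$ consider the hypergraph whose vertices are the paths bordering $R$ and whose edges are the $H_J$ for loose $J\subset R$. A decomposition colours $\alpha$ according to whether $\alpha^R$ lies in $\m$ or in $\m'$. Suppose each of these hypergraphs had a $2$-colouring without monochromatic edges. Swapping colours as we move along the tree of regions, we could realize them all by one decomposition. No face could then be lowered in $\m$ or in $\m'$, and by (F1) $\eta_D$ would be a sum of two Pl\"ucker values. So Berge's theorem gives a region $R$, paths $\alpha_1,\dots,\alpha_l$ bordering it with $l\ge3$, and loose faces $J_1,\dots,J_l\subset R$ such that
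\[
H_{J_i}\cap\{\alpha_1,\dots,\alpha_l\}=\{\alpha_i,\alpha_{i+1}\}.
\]

{\it Step 3: the labels of these faces.} Say that a face or position is {\it behind} a path if the path separates it from $R$. For a set $X$ of paths bordering $R$, define a matching $\m_X\subset D$ as follows. It contains the doubled edges and $\alpha^R$ for each $\alpha\in X$. On every other path it uses the edges for which $e^+$ is behind that path. Let $\delta_X(J)=\eta_{\m_X}(J)-d(J,\partial\m_X)\ge0$. We claim that for loose $J\subset R$,
\begin{equation}\label{eq:excess}
\delta_X(J)>0\iff H_J\subset X.
\end{equation}
If $H_J\subset X$, then $J$ can be lowered in $\m_X$. Conversely, let $\alpha\in H_J\setminus X$, and lower faces one at a time until the minimal matching is reached. Suppose that $J'$ is the first face behind $\alpha$ to be lowered. An edge with $e^+=J'$ either lies on $\alpha$, and then belongs to $\m_X$, or has both sides behind $\alpha$, and then has not been changed yet. So $J'$ can be lowered in $\m_X$ itself. By the definition of $\m_X$, the set $H_{J'}$ then contains at most the path that bounds the region of $J'$ on the side of $R$. This contradicts $|H_{J'}|\ge2$, so no face behind $\alpha$ is ever lowered. Now $\alpha$ contains an edge $e\notin\m_X$ with $e^+=J$, and $e$ could enter the matching only by lowering $e^-$, which is behind $\alpha$. Hence $J$ is never lowered, which proves \eqref{eq:excess}.

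Let $X_0$ consist of all paths bordering $R$ except $\alpha_1,\dots,\alpha_l$, and put $U=\partial\m_{X_0}$. Let $P_i=[s_i,t_i-1]$ be the cyclic interval of positions behind $\alpha_i$. Adding $\alpha_i$ to $X$ lowers the heights behind it by one relative to $R$, and so raises $h_{\partial\m_X}$ by one on $P_i$, up to the corresponding constant. In particular $s_i\notin U$ and $t_i\in U$. For $X'\subset\{\alpha_1,\dots,\alpha_l\}$, formula \eqref{eq:raise} gives
\[
\delta_{X_0\cup X'}(J_i)=\delta_{X_0}(J_i)+\Bigl[Z(J_i,U)\subset\textstyle\bigcup_{\alpha_j\in X'}P_j\Bigr].
\]
Comparing with \eqref{eq:excess}, we see that $Z(J_i,U)$ lies in $P_i\cup P_{i+1}$ and meets both intervals.

{\it Step 4: the minor.} For each $i$ draw a curve from $P_i$ to $P_{i+1}$ that stays behind $\alpha_i$, inside $J_i$, or behind $\alpha_{i+1}$. The curves with $3\le i<l$ miss the curve with $i=1$. Hence $P_3,\dots,P_l$ lie in one component of the complement of $P_1\cup P_2$ in the circle. Let $P=[s,t-1]$ be the smallest interval in that component containing them. Then $s\notin U$ and $t\in U$. Each of the sets $Z(J_1,U)$, $Z(J_2,U)$, $Z(J_l,U)$ lies in the union of two of the intervals $P_1,P_2,P$ and meets both, and all three pairs occur.

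Take $E=\{s_1,t_1,s_2,t_2,s,t\}$ and $C=U\setminus E$. After rotating the labels of $E$, the set $U\cap E$ becomes $246$ and the three intervals become the positions $1,3,5$. By Lemma~\ref{lem:minor} and \eqref{eq:raise}, the restrictions of $J_1,J_2,J_l$ have $Z(\,\cdot\,,246)$ equal to $\{1,3\}$, $\{3,5\}$, $\{5,1\}$ in some order. If $Z(\bar J,246)=\{1,3\}$, then $1,3\in\bar J$ and $2,4,5\notin\bar J$, so $\bar J=136$. In the same way the other two are $235$ and $145$. Undoing the rotation gives one of the two hexagonal triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gr}]
Proposition~\ref{prop:nonint} gives (a)$\Rightarrow$(c), and Proposition~\ref{prop:dimer} gives (c)$\Rightarrow$(b). By Lemma~\ref{lem:span} we may apply Theorem~\ref{thm:main}, which gives (b)$\Rightarrow$(a). Finally, (a)$\Leftrightarrow$(d) follows from (F2) and Lemma~\ref{lem:groebner}.
\end{proof}

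\section{Application II: String polytopes and the Minkowski property}\label{sec:string}

Let $\ii=(i_1,\dots,i_N)$. Starting from $b\in B(\lambda)$, apply the crystal operators $e_{i_1},\dots,e_{i_N}$ in this order, each as often as possible. The exponents form the string $\str(b)$, and the result is the highest weight element. The lattice points of $Q_\ii(\lambda)$ are the strings of $B(\lambda)$ \cite{Lit}. By Kaveh's theorem \cite{Kav}, the pairs $(\lambda,\str(b))$ are the values of a valuation on $\bigoplus V_\lambda^*$ that respects weights.

\begin{Proposition}\label{prop:alltypes}
In any type, \eqref{eq:pairs} implies $Q_\ii(\lambda)=\sum\lambda_k\conv(\str B(\omega_k))$ for all dominant $\lambda$.
\end{Proposition}

\begin{proof}
The cluster attached to $\ii$ in \cite{BFZ} consists of the generalized minors of extremal weights $\omega_k$ and $s_{i_1}\cdots s_{i_t}\omega_{i_t}$. Their values are $(\omega_k,0)$ and $(\omega_{i_t},(*,\dots,*,1,0,\dots,0))$, with the $1$ in place $t$. These form a basis of the lattice, so Kaveh's valuation is a seed valuation. Apply Theorem~\ref{thm:main} to weight bases of the $V_{\omega_k}^*$ with pairwise distinct values, and slice the cone at $\lambda$.
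\end{proof}

From now on the group is $SL_n$. We view $\ii$ as a sorting network: at time $t$ it compares the letters in places $i_t$ and $i_t+1$ of a word and puts the larger one on the left. Identify $B(\omega_k)$ with the indicator words of $k$-subsets. Then $\str(I)_t$ is $1$ if a swap occurs at time $t$ on the input $I$, and $0$ otherwise.

\begin{Definition}
Run the network on a word in the letters $0<*<1$ with exactly four stars. Whenever the $c$-th and $(c+1)$-th stars from the left are compared, record $c$. The recorded word in $\{1,2,3\}$ is a {\bf minor} of $\ii$. We say that $\ii$ {\bf contains a hexagon} if in some minor both $1$ and $3$ occur before the first $2$.
\end{Definition}

\begin{Example}
For $n=4$ the words containing a hexagon are those in the commutation class of $132312$. For $n=5$ the word $1234321232$ contains a hexagon, as the input ${*}{*}0{*}{*}$ shows.
\end{Example}

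We realize $B(\omega_k+\omega_l)$ inside the tensor product of the two fundamental crystals. Encode $I\otimes I'$ by a word with $1$ on $I\cap I'$, with $0$ outside $I\cup I'$, and elsewhere with a {\it token} $\langle$ or $\rangle$ that indicates the factor. Name the tokens so that the tensor product rule for the maximal power of $e_i$ reads
\[
01\to10\ \text{(exponent 2)},\qquad 0x\to x0,\quad x1\to1x,\quad \langle\,\rangle\to10\ \text{(exponent 1)},
\]
where $x$ is a token. All other pairs are fixed and have exponent $0$. Tokens never pass each other. Two tokens that annihilate form an {\it arc}. The tokens that survive to the end all belong to the larger factor.

\begin{Proposition}\label{prop:words}
If $\ii$ contains no hexagon, then \eqref{eq:pairs} holds.
\end{Proposition}

\begin{proof}
Values form a semigroup, so we only need to decompose $\str(b)$ for $b\in B(\omega_k+\omega_l)$. Reassign the tokens of $b$ to the two factors, which we call colours. Keep the survivors in the larger factor and give the two ends of each arc different colours. This produces sets $K,K'$ of sizes $k,l$. The rules above show that $\str(b)=\str(K)+\str(K')$, provided that any two tokens which are compared without annihilating have the same colour.

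Colour the arcs in reverse order of annihilation. Consider an arc with ends $x,y$ that is annihilated at time $t$. The tokens already coloured are those alive after time $t$, and none of them lies between $x$ and $y$. Among them, $x$ can have been compared only with the nearest one $x'$ on its left, and $y$ only with the nearest one $y'$ on its right. If at most one of these comparisons took place, we can colour the arc as required. We show that if both took place, then $\ii$ contains a hexagon.

Replace $x',x,y,y'$ by stars. Replace the other tokens alive after time $t$ by $1$ if they are to the left of the stars, and by $0$ if they are to the right. For each arc annihilated before time $t$, which we call early, replace its left end by $0$ and its right end by $1$. We claim that this substitution turns the first $t-1$ steps of the process into the sorting of the new word. This is clear for a pair containing a letter $0$ or $1$, and for an annihilation. For two adjacent tokens that do not annihilate, we need their substitutes to be weakly decreasing. If the first is the left end of an early arc, the second is the left end of an arc nested inside it, so both become $0$. Symmetrically, if the second is the right end of an early arc, both become $1$. In the remaining cases the first becomes $1$, or the second becomes $0$, or neither belongs to an early arc, and the claim holds by construction.

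In the resulting minor, $1$ and $3$ are recorded before time $t$, and $2$ is first recorded at time $t$.
\end{proof}

\begin{Proposition}\label{prop:notMP}
If $\ii$ contains a hexagon, then $Q_\ii(\omega_k+\omega_{k+2})\ne Q_\ii(\omega_k)+Q_\ii(\omega_{k+2})$ for some $k$.
\end{Proposition}

\begin{proof}
Take an input that exhibits the hexagon, with ones on $C$ and stars on $E$, and identify $E$ with $[4]$. Put $k=|C|+1$. Replace the stars by $\rangle\,\langle\,\rangle\,\rangle$. The middle tokens annihilate at the first $2$ of the minor, and the process ends in $1\cdots1\,\rangle\,\rangle\,0\cdots0$. So this word is an element $b\in B(\omega_k+\omega_{k+2})$. Its string vanishes at the times $t_1$ and $t_3$ when $1$ and $3$ are first recorded.

Suppose $\str(b)=v+v'$ with $v\in Q_\ii(\omega_k)$ and $v'\in Q_\ii(\omega_{k+2})$, which we may take to be rational. Their weights lie on the faces of the two hypersimplices given by $C\subset I\subset C\cup E$. These faces are simplices, and every weight space over them, in any degree, is spanned by a single Pl\"ucker monomial. Hence $v$ and $v'$ are convex combinations of the $\str(C\cup K)$ with $K\subset E$ of size $1$ and $3$, respectively.

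No $K$ that occurs has a swap at time $t_1$, so $K\cap\{1,2\}\ne\{2\}$. The weight of $b$ has equal coordinates at the first two stars, so $K\cap\{1,2\}=\{1\}$ cannot occur either. The same argument at time $t_3$ applies to $\{3,4\}$. Thus $|K|$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:string}]
The first statement is Proposition~\ref{prop:alltypes}. In type $\mathtt A$, suppose $Q_\ii(\rho)=\sum Q_\ii(\omega_j)$. Since $Q_\ii(\omega_k+\omega_{k+2})+\sum_{j\ne k,k+2}Q_\ii(\omega_j)\subset Q_\ii(\rho)$, cancellation for convex bodies gives $Q_\ii(\omega_k+\omega_{k+2})=Q_\ii(\omega_k)+Q_\ii(\omega_{k+2})$ for all $k$. By Proposition~\ref{prop:notMP} there is no hexagon. Proposition~\ref{prop:words} closes the circle of implications.
\end{proof}

\section{Application III: Littelmann's question}\label{sec:FFLV}

We recall the following from \cite{FFL}. The polytope $P(\lambda)=\sum\lambda_kP(\omega_k)$ lies in the space with basis $e_{ij}$, $1\le i<j\le n$. It has $\dim V_\lambda$ lattice points, each of which is a sum of lattice points of the summands. The set $S_k$ of lattice points of $P(\omega_k)$ consists of the vectors
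\[
e_{i_1j_1}+\dots+e_{i_pj_p},\qquad i_1<\dots<i_p\le k<j_p<\dots<j_1,\quad p\ge0.
\]
The {\it standard label} of such a point is $([k]\setminus\{i_1,\dots,i_p\})\cup\{j_1,\dots,j_p\}$.

Let $\nu$ be a seed valuation on $A=\bigoplus A_\mu$, where $A_\mu=V_\mu^*$. Assume that its Newton--Okounkov body in the regular degree $\lambda$ is unimodularly equivalent to $P(\lambda)$. We use the equivalence to identify the lattice of exponents of degree $\mu=0$ with $\ZZ^{\binom n2}$. The next two lemmas show that the equivalence is induced by a symmetry.

\begin{Lemma}\label{lem:lift}
Either the set of values of $A_{\omega_k}$ is a translate of $S_k$ for all $k$, or the set of values of $A_{\omega_{n-k}}$ is a translate of $S_k$ for all $k$.
\end{Lemma}

\begin{proof}
By counting, the values of $A_{m\lambda}$ are all the lattice points of $mP(\lambda)$, so they are sums of values of $A_\lambda$. Choose bases with distinct values in $A_\lambda$ and in each $A_{\omega_k}$. Choose a linear form $w:M\to\ZZ$ that selects the lowest term of each basis element. Define a valuation $v$ on $\CC((t))[M]$ by $v(t^jz^m)=j+w(m)$, and let $R_\mu=\{f\in A_\mu\otimes\CC((t)):v(f)\ge0\}$. Then $\mathcal Y=\proj\bigoplus_mR_{m\lambda}$ is flat and projective over $\CC[[t]]$. Its generic fibre is the flag variety, and its special fibre is the normal toric variety $Y_0$ of $P(\lambda)$.

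The summand $P(\omega_k)$ defines a nef line bundle $L_k$ on $Y_0$. Nef line bundles on $Y_0$, including the trivial one, have no higher cohomology. By deformation theory and Grothendieck's existence theorem, $L_k$ therefore extends uniquely to a line bundle $\mathcal L_k$ on $\mathcal Y$, and all its sections extend. Let $\mu_k$ be the weight of $\mathcal L_k$ on the generic fibre. The $\mu_k$ are nonzero and dominant, and
\[
\textstyle\sum\lambda_k\mu_k=\lambda,\qquad \dim V_{\sum m_k\mu_k}=\dim V_{\sum m_k\omega_k}\quad\text{for all }m_k\ge0.
\]
Adding up the coefficients in the first equation shows that each $\mu_k$ is fundamental. The second then gives $\mu_k\in\{\omega_k,\omega_{n-k}\}$. The degree in $m$ of $\dim V_{m(\omega_1+\omega_j)}$ is $n-1+(j-1)(n-j)$, which distinguishes $j=k$ from $j=n-k$ unless they are equal. So $\mu_k=\omega_k$ for all $k$, or $\mu_k=\omega_{n-k}$ for all $k$.

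The order of vanishing along $Y_0$ of a section of $\mathcal L_k$ on the generic fibre is $v$ plus a constant. As $Y_0$ is integral, $H^0(\mathcal L_k)$ equals $R_{\mu_k}$ up to a power of $t$. Reducing modulo $t$, we find that the span of the $z^m$ with $m\in S_k$ and the span of the $z^{\nu(f)}$ with $f\in A_{\mu_k}$ differ by multiplication with one rational function. Taking lowest exponents finishes the proof.
\end{proof}

The values of $A_{\omega_k}$ are those of the Pl\"ucker coordinates. So Lemma~\ref{lem:lift} labels the points of $S_k$ bijectively by $k$-subsets, where in the second case we pass to complements.

\begin{Lemma}\label{lem:labels}
After one permutation of $[n]$, all these labels are standard.
\end{Lemma}

\begin{proof}
The torus weight is a linear function of the value. So there is a linear map $\pi$, independent of $k$, that sends the difference of two points of $S_k$ to the difference of the indicator vectors of their labels. Permute $[n]$ so that the labels of $S_1$ are standard.

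Assume that the labels of $S_1,\dots,S_k$ are standard, where $k\le n-2$. Then $\pi(e_{ij})=\mathbf 1_{\{j\}}-\mathbf 1_{\{i\}}$ for $i\le k$. The point $0\in S_{k+1}$ stays in $S_{k+1}$ when we add $e_{ij}$ with $i\le k$ and $j\ge k+2$. Its label therefore contains every such $i$ and no such $j$, so it is $[k+1]$. For $k+2\le l<n$ we can add to $e_{k+1,l}$ any $e_{ij}$ with $i\le k$ and $j>l$. So its label is $[k]\cup\{x\}$ with $x\le l$, and induction on $l$ gives $x=l$. By linearity every point of $S_{k+1}$ other than $e_{k+1,n}$ now has its standard label. Hence so does $e_{k+1,n}$.
\end{proof}

It remains to use total positivity. This last step is a short version of Bossinger's argument in \cite[\S5]{B22}.

\begin{proof}[Proof of Theorem~\ref{thm:FFLV}]
Given a set $J$ and a triple $T$ disjoint from it, consider the three products $p_{J\cup\{x\}}\,p_{J\cup T\setminus\{x\}}$ for $x\in T$. By the three term Pl\"ucker relation, the product indexed by the middle element of $T$ is the sum of the other two. This statement is invariant under passing to complements. Pl\"ucker coordinates are cluster variables, so they have positive coefficients in every seed. Hence the value of the middle product is the minimum of the other two values. Call $x\in T$ {\it exceptional} if the other two products have the same value and its own product has a different one. Then an exceptional element never lies between the other two.

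Use the names for the elements of $[n]$ given by Lemma~\ref{lem:labels}, while ``between'' still refers to the original order. Take $J=[q-1]$ and indices $q+1<l<j$. The points labelled $J\cup\{q\}$ and $J\cup\{q,q+1\}$ are $0$, and $J\cup\{x\}$ labels $e_{qx}$ for $x>q$. The sets $J\cup\{q,l\}$, $J\cup\{q+1,l\}$ and $J\cup\{l,j\}$ label $e_{q+1,l}$, $e_{ql}$ and $e_{q+1,l}+e_{qj}$, and the first two formulas also hold for $l=n$. It follows that $q+1$ is exceptional in every triple from $\{q,\dots,n\}$ that contains it, and that $l$ is exceptional in $\{q,l,j\}$.

For $q=1$ and $q=2$ the first statement shows that $2$ and $3$ are the two ends of $\{2,3,4,5\}$. So $4$ lies between $2$ and $5$, or between $3$ and $5$. The former is excluded by the second statement for $(q,l,j)=(2,4,5)$. The latter is excluded by the first statement for $q=3$. This contradiction proves the theorem.
\end{proof}

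\end{document}
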